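# A short proof that local constraints do not improve the annealed phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna and Giacomin proved that if the annealed free energy of a pinning-type model is positive, then it stays positive when a sum of translates of a centered bounded local function of the disorder is added to the Hamiltonian. Their proof uses infinite-volume Gibbs measures and the variational principle. We prove the theorem, in every dimension, by one application of the conditional Jensen inequality. The same proof covers finitely dependent disorder.

## 1. The theorem

Distances in $\mathbb Z^d$ are taken in the supremum norm. A *cube of side* $\ell$ is a translate of $\{1,\dots,\ell\}^d$. For a random field $X=(X_n)_{n\in\mathbb Z^d}$, write $X_U=(X_n)_{n\in U}$. The field is *$r$-dependent* if $X_U$ and $X_W$ are independent whenever $\operatorname{dist}(U,W)>r$. It is *finitely dependent* if this holds for some integer $r\ge0$. An i.i.d. field is $0$-dependent.

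Let $\omega=(\omega_n)_{n\in\mathbb Z^d}$ be the disorder, with law $\mathbb P$ and shifts $(\theta_n\omega)_j=\omega_{n+j}$. A function of $\omega$ is *local* if it is measurable and depends on finitely many coordinates. Fix cubes $V_N$ of side $\ell_N$, where $\ell_N/N\to1$.

**Theorem.** *Let $\omega$ be i.i.d. or, more generally, stationary and finitely dependent. Let $Z_N=Z_N(\omega)$ be random variables such that*

$$
Z_N\ge p_N\quad\text{for some constants } p_N>0 \text{ with } \log p_N=o(N^d). \tag{1}
$$

*Suppose that*

$$
\tilde f:=\liminf_{N\to\infty}N^{-d}\log\mathbb E Z_N\in(0,\infty].
$$

*Then, for every bounded local function $F$ with $\mathbb EF=0$,*

$$
\tilde f_F:=\liminf_{N\to\infty}N^{-d}\log\mathbb E\Big[Z_N\exp\Big(\sum_{n\in V_N}F(\theta_n\omega)\Big)\Big]>0 .
$$

This contains the main result of Caravenna and Giacomin [3] in both of its forms. There $Z_N=\mathbf E[\exp H_{N,\omega}(S)]$ is the partition function of a chain or interface $S$ with law $\mathbf P$. Their Basic Hypothesis says that $H_{N,\omega}(S)=0$ on an event of the form $\{S_n\in D_n\text{ at all sites of the system}\}$, whose probability $p_N$ does not depend on $\omega$ and satisfies $\log p_N=o(N^d)$. Restricting the expectation to this event gives (1).

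- For linear chains [3, Proposition 1.1], take $d=1$ and $V_N=\{0,\dots,N\}$, and extend the i.i.d. disorder to $\mathbb Z$.
- For interfaces [3, Proposition 1.5], take $V_N=[-N/2,N/2]^d\cap\mathbb Z^d$.

Both $\tilde f$ and Morita's constrained annealed free energy $\tilde f_F$ [8] are upper bounds on the quenched free energy. The theorem says that $\tilde f_F$ can vanish only where $\tilde f$ already does.

## 2. Earlier proofs and what is new

Caravenna and Giacomin observed that the theorem follows from a dichotomy. Either the exponential moment of $\sum_{n\in V_N}F(\theta_n\omega)$ grows exponentially in the volume, or the sum is uniformly $o(N^d)$. We keep this reduction, which takes a few lines. The difficulty lies in the dichotomy, and I know of two earlier proofs.

1. The proof in Caravenna's thesis [2, Chapter 3] uses cocycles and Perron–Frobenius theory. It is restricted to linear chains.
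2. The published proof [3, Section 2] works in every dimension, for i.i.d. disorder. It constructs a translation-invariant Gibbs measure for the potential generated by $F$. It then applies three theorems from Georgii's book [4]: the formula for the relative entropy density (15.30), the variational principle (15.37), and the characterization of potentials with the same specification (2.34).

Two related results deserve mention. The dichotomy is a form of strict convexity of the pressure, which Griffiths and Ruelle [5] proved for lattice systems by means of equilibrium states. For $d=1$ it has an analogue for variances: a centered, stationary, finitely dependent sequence with zero asymptotic variance is a coboundary. This goes back to Leonov; see Janson [7] for a proof by weak convergence in $L^2$.

**What is new** is the proof of the dichotomy given below. It takes place in finite volume and uses only basic properties of conditional expectation. It needs no Gibbs measure, entropy, transfer matrix or coboundary representation, and it does not need the limit defining the pressure to exist. None of the results above is used.

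The proof also extends the theorem in two directions that [3] mentions but does not pursue. It allows finitely dependent disorder, such as the moving averages in Poisat's pinning model [9]. It also allows $F$ to be bounded on one side only (Section 4).

The devices involved are classical. They are Bernstein's blocks separated by corridors [1] and the projection of a sum onto independent pieces, familiar from variance estimates such as Hájek's [6].

## 3. Proof

For a finite set $B\subset\mathbb Z^d$, let $B^+$ be the set of sites within distance $r$ of $B$, including $B$ itself. Thus $r$-dependence says that $X_U$ and $X_W$ are independent whenever $U\cap W^+=\emptyset$.

**Lemma.** *Let $(X_n)_{n\in\mathbb Z^d}$ be stationary and $r$-dependent, with $\mathbb EX_n=0$ and $|X_n|\le K$. Put $A(B)=\sum_{n\in B}X_n$. Then one of the following holds.*

**(a)** *For every cube $B$, almost surely $|A(B)|\le K\,|B^+\setminus B|$.*

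**(b)** *There are $c>0$ and $m\ge1$ such that $\log\mathbb E e^{A(V)}\ge c\lfloor \ell/m\rfloor^d$ for every $\ell$ and every cube $V$ of side $\ell$.*

*Proof.* For each cube $B$, define the centered random variable

$$
Y_B:=\mathbb E\big[A(B^+)\,\big|\,X_B\big]=A(B)+\mathbb E\big[A(B^+\setminus B)\,\big|\,X_B\big]. \tag{2}
$$

If $Y_B=0$ almost surely for every cube $B$, then (2) gives (a).

Otherwise, fix a cube $B$ with $\mathbb P(Y_B\ne0)>0$. Since $e^y>1+y$ for $y\neq0$, we have $c:=\log\mathbb Ee^{Y_B}>0$. Let $m$ be the side of $B^+$. A cube $V$ of side $\ell$ contains $k=\lfloor\ell/m\rfloor^d$ disjoint cubes $B_1^+,\dots,B_k^+$, where the $B_i$ are translates of $B$. Condition on $\mathcal G=\sigma(X_{B_1},\dots,X_{B_k})$. The $r$-dependence has two consequences.

- If $n$ lies in none of the $B_i^+$, then $X_n$ is independent of $\mathcal G$. Hence $\mathbb E[X_n\mid\mathcal G]=0$.
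- The family $X_{B_i^+}$, which includes $X_{B_i}$, is independent of $(X_{B_j})_{j\ne i}$. Hence $\mathbb E[A(B_i^+)\mid\mathcal G]=Y_{B_i}$, and the variables $Y_{B_1},\dots,Y_{B_k}$ are independent.

So $\mathbb E[A(V)\mid\mathcal G]=Y_{B_1}+\dots+Y_{B_k}$. By stationarity, this is a sum of $k$ independent copies of $Y_B$. The conditional Jensen inequality now gives (b):

$$
\mathbb E\,e^{A(V)}\ \ge\ \mathbb E\,e^{\mathbb E[A(V)\mid\mathcal G]}\ =\ \big(\mathbb E\,e^{Y_B}\big)^k\ =\ e^{ck}. \qquad\blacksquare
$$

*Proof of the Theorem.* Suppose that $\omega$ is $s$-dependent and that $F$ depends only on the coordinates in $[-\rho,\rho]^d$. Then $X_n=F(\theta_n\omega)$ satisfies the hypotheses of the Lemma with $r=s+2\rho$ and $K=\sup|F|$.

In case (a), almost surely

$$
|A(V_N)|\le K\big((\ell_N+2r)^d-\ell_N^d\big)=O(N^{d-1}),
$$

so $\tilde f_F=\tilde f>0$.

In case (b), hypothesis (1) gives

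$$
\log\mathbb E\big[Z_Ne^{A(V_N)}\big]\ \ge\ \log p_N+c\lfloor\ell_N/m\rfloor^d ,
$$

so $\tilde f_F\ge c/m^d>0$. $\blacksquare$

## 4. Complements

These remarks are not needed for the Theorem. We keep the notation $X_n=F(\theta_n\omega)$.

### The null-potential proposition

Proposition 2.1 of [3] states that if $F$ is bounded, local and centered, and $\log\mathbb Ee^{A(V_N)}=o(N^d)$, then $\sup_\omega|A(V_N)|=o(N^d)$. The hypothesis rules out (b), so the Lemma gives this with an explicit bound:

$$
\|A(V_N)\|_{L^\infty(\mathbb P)}\le K\big((\ell_N+2r)^d-\ell_N^d\big).
$$

The supremum in [3] has to be read as an essential supremum. Indeed, if $\omega_0$ is uniform on $[0,1]$ and $F=\mathbf 1_{\{\omega_0=0\}}$, then $A(V_N)=0$ almost surely, while its pointwise supremum is $|V_N|$. For i.i.d. disorder on a finite or countable alphabet whose letters all have positive probability, the two suprema agree.

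### A one-sided bound on $F$ suffices

*The Theorem holds for every integrable, centered, local $F$ that is bounded above or bounded below.*

Integrability is enough to define $Y_B$ and to apply Jensen's inequality. So if some $Y_B$ is not almost surely zero, then (b) holds for any finite $c$ with $0<c\le\log\mathbb Ee^{Y_B}$, and $\tilde f_F>0$ as before.

Suppose instead that every $Y_B$ vanishes almost surely.

- If $F\le K$, then (2) gives $A(V_N)\ge-K|V_N^+\setminus V_N|$ almost surely. Hence $\tilde f_F\ge\tilde f>0$.
- If $F\ge-K$, then (2) with $B=\{0\}$ gives $F\le K(2r+1)^d$ almost surely, and the previous case applies.

### Boundedness cannot be dropped altogether

Let the $\omega_n$ be i.i.d. standard Gaussian variables, and put $q_N=\mathbb P(\omega_1\le-N)$. Let $S$ be the simple random walk on $\mathbb Z$, and set

$$
H_{N,\omega}(S)=(N-\log q_N)\,\mathbf 1_{\{\omega_1\le-N\}}\,\mathbf 1_{\{S_1=1\}} .
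$$

The Basic Hypothesis holds with $D_1=\{-1\}$ and $D_n=\mathbb Z$ for $n\ge2$. The partition function is

$$
Z_N=1+\tfrac12\big(e^N/q_N-1\big)\mathbf 1_{\{\omega_1\le-N\}} .
$$

Thus $N^{-1}\log Z_N\to0$ almost surely and in $L^1$, while $\tilde f=1$.

Take $F(\omega)=\omega_1-\omega_2$, which is local and centered and has all exponential moments. Then $\sum_{n=0}^NF(\theta_n\omega)=\omega_1-\omega_{N+2}$, and

$$
e\ \le\ \mathbb E\big[Z_N\,e^{\omega_1-\omega_{N+2}}\big]\ \le\ e^{1/2}\big(e^{1/2}+\tfrac12\big).
$$

Hence $\tilde f_F=0$ although $\tilde f>0$.
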